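\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\baselineskip 16pt

\title{A complete solution to the Oberwolfach problem with three tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Oberwolfach problem $\OP(a,b,c)$ has a solution for all $3\le a\le b\le c$ with $(a,b,c)\ne(3,3,5)$. This settles the three-table problem. The orders up to $100$ were already known from computer searches, and we give a construction for every larger order.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $V(H)$ and $E(H)$ for the sets of vertices and edges of a graph $H$, and $K_n$ for the complete graph of order $n$. A {\it $d$-factor} of $H$ is a $d$-regular spanning subgraph. For a $2$-regular graph $F$, an {\it $F$-factorization} of $H$ is a partition of $E(H)$ into $2$-factors isomorphic to $F$. The symbol $[x,y]$ stands for the set of integers $j$ with $x\le j\le y$.

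Let $F$ consist of $t$ disjoint cycles, called {\it tables}, of lengths $\ell_1,\ldots,\ell_t$, and let $n$ be its order. The {\it Oberwolfach problem} $\OP(\ell_1,\ldots,\ell_t)$ asks for an $F$-factorization of $K_n$ if $n$ is odd, and of $K_n$ minus a $1$-factor if $n$ is even. Ringel posed it in 1967 for odd $n$, and the even case is due to Huang, Kotzig and Rosa \cite{HKR}; see \cite{Survey} for a survey. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} proved that a solution exists for all sufficiently large $n$, and Keevash and Staden \cite{KS} gave another proof. Neither proof gives an explicit bound on $n$. The main results that come with an explicit range are the following.

\begin{theorem}{\rm(\cite{AH,ASSW,BD,H,HS,T1})}\label{known}
Apart from $\OP(3,3)$, $\OP(4,5)$ and $\OP(3,3,3,3)$, the Oberwolfach problem has a solution if all tables have the same length, if all tables have even length, or if there are two tables.
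\end{theorem}

\begin{theorem}{\rm(\cite{DFHMR,M,SDTBD})}\label{small}
An instance of the Oberwolfach problem of order at most $100$ has a solution if and only if it is not one of $\OP(3,3)$, $\OP(4,5)$, $\OP(3,3,5)$ and $\OP(3,3,3,3)$.
\end{theorem}

For three tables only partial results were known. Hilton and Johnson \cite{HJ} and Ollis \cite{O} solved families with two equal tables and one long table. Burgess, Danziger and Traetta \cite{BDT} solved families with one long table in which the other odd tables come in equal pairs. Traetta \cite{T2} removed the restriction on the short tables. His bound requires $c>3(a+b)$ in $\OP(a,b,c)$, and it reads $c\ge672$ for $\OP(3,4,c)$. He also points out that no complete solution is known for three or more tables. We give one for three tables.

\begin{theorem}\label{main}
Let $3\le a\le b\le c$. Then $\OP(a,b,c)$ has a solution if and only if $(a,b,c)\ne(3,3,5)$.
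\end{theorem}

We start from the idea that Wang and Cao \cite{WC} used for almost resolvable cycle systems. They develop base factors made of zigzag sequences on several copies of a cyclic group. A few differences are left out of the base factors, and these generate the one remaining class. Here the omitted differences have a second purpose. Deleting them from a zigzag path cuts it at places that we can prescribe, and this produces the two shorter tables. They also generate two circulant graphs, whose $2$-factorizations are known from \cite{ABHMS,BS}. The longest table is completed by an embedding theorem of Hilton and Johnson \cite{HJ}. That theorem was first combined with difference methods in \cite{T2}.

\section{Preliminary}

This section reduces the problem to the choice of two short cycles along one path. We use two published results. The first is Theorem 6 of \cite{HJ}; it is also stated in \cite{T2}.

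\begin{theorem}{\rm(\cite{HJ})}\label{embed}
Let $N<n$, and let $d_1,\ldots,d_t\in\{1,2\}$ have sum $n-1$, with every $d_in$ even. Suppose that $K_N$ is decomposed into graphs $G_1,\ldots,G_t$ such that $G_i$ has maximum degree at most $d_i$ and at least $d_i(N-n/2)$ edges. Then $K_n$ has a decomposition into factors $F_1,\ldots,F_t$, where $F_i$ is a $d_i$-factor containing $G_i$, and $F_i$ has exactly one more cycle than $G_i$ whenever $d_i=2$.
\end{theorem}

Let $\Circ(v,q)$ be the graph on $\Z_v$ in which two vertices are adjacent if they differ by one of $\pm1,\ldots,\pm q$. Part (1) below is from \cite{ABHMS}. Part (2) is a special case of a theorem in \cite{BS}, which is restated in \cite{ABHMS}.

\begin{theorem}{\rm(\cite{ABHMS,BS})}\label{circ}
Let $F$ be a $2$-regular graph of order $v\ge10$ with $\nu_i$ cycles of length $i$.\\
$(1)$ If $\nu_3\le\nu_5+\sum_{i\ge7}\nu_i$, then $\Circ(v,3)$ has an $F$-factorization.\\
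$(2)$ If $F$ has a cycle of length at least $5$, then $\Circ(v,4)$ has an $F$-factorization.
\end{theorem}

From now on, $3\le a\le b\le c$ and $n=a+b+c\ge101$. Let $f$ be the element of $\{13,14,15,16\}$ with $n-f\equiv2\pmod4$, and define $m$, $h$ and $s$ by
\[
n-f=2m,\qquad m=2h+1,\qquad
s=\begin{cases}2&\text{if } f\in\{13,14\},\\ 4&\text{if } f\in\{15,16\}.\end{cases}
\]
Since $2m\ge86$ and $c\ge34$, we have
\begin{equation}\label{bounds}
h\ge21\qquad\text{and}\qquad 18\le c-f=2m-a-b\le2m-6 .
\end{equation}

Put $W=\Z_m\times\Z_2$, and call the second coordinate of a vertex its {\it level}. An edge $\{(x,\eps),(y,\eps)\}$ is {\it pure} and has difference $\pm(y-x)$. An edge $\{(x,0),(y,1)\}$ is {\it mixed} and has difference $y-x$. The group $\Z_m$ acts on $W$ by addition in the first coordinate, and it fixes all vertices outside $W$. We write $H+g$ for the image of $H$ under $g\in\Z_m$.

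As $m$ is odd, every orbit of edges on $W$ has size $m$. There is one orbit for each mixed difference, and one for each pure difference $\pm1,\ldots,\pm h$ in each level. For a set $R$ of edges, $\dev(R)$ is the graph on $W$ formed by their orbits. A {\it base path} is a path with vertex set $W$ that has exactly one edge in each orbit.

\begin{lemma}\label{A}
Let $P$ be a base path, and let $R$ be the union of pairwise disjoint sets $R_0,R_1,R_2\subseteq E(P)$. Let $D$ be the vertex-disjoint union of an $a$-cycle and a $b$-cycle, and put $S=V(D)\setminus W$. Suppose that the following conditions hold:\\
$(i)$ $R_0$ is empty if $n$ is odd, and consists of one mixed edge if $n$ is even;\\
$(ii)$ $\dev(R_1)\cong\Circ(2m,3)$ and $\dev(R_2)\cong\Circ(2m,2+s/2)$;\\
$(iii)$ $|S|\le6$, every vertex of $S$ has a neighbor in each level, and every component of $D-S$ is a component of $P-R$;\\
$(iv)$ for $i=1,2$, if $R_i'$ is the set of edges of $R_i$ having an end in $V(D)$, then $\dev(R_i')$ has no odd cycle of length less than $m$.\\
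Then $\OP(a,b,c)$ has a solution.
\end{lemma}

\noindent{\it Proof:} Put $\sigma=|S|$ and $N=2m+\sigma<n$. We decompose the complete graph on $W\cup S$ so that Theorem~\ref{embed} applies. Call a graph {\it suitable} if it has maximum degree $2$, has exactly two cycles, of lengths $a$ and $b$, and has at least $2N-n=2m+2\sigma-f$ edges.

By $(i)$ and $(ii)$, $|R|=10+s+|R_0|=f-1$. By $(iii)$, the graph $G=(P-R)\cup D$ is the disjoint union of $D$ and some paths. It has $(2m-1)-(f-1)+2\sigma$ edges, so it is suitable. The $m$ translates $G+g$ cover every edge between $S$ and $W$ exactly once. Hence the complete graph on $W\cup S$ is decomposed into these translates, the three graphs $\dev(R_i)$, and the complete graph on $S$.

An even number in $[14,2m-6]$ is a sum of two odd numbers in $[5,m-2]$: take them as nearly equal as possible. By \eqref{bounds} this applies to $c-f$ or to $c-f-5$. So $c-f=\ell_1+\cdots+\ell_k$, where $k\in\{2,3\}$ and each $\ell_j$ is odd with $5\le\ell_j<m$. Let $F$ be the $2$-regular graph of order $2m$ with cycle lengths $a,b,\ell_1,\ldots,\ell_k$. It has at most two triangles and at least two cycles of odd length at least $5$. By $(ii)$ and Theorem~\ref{circ}, both $\dev(R_1)$ and $\dev(R_2)$ have $F$-factorizations. Let $H_1,\ldots,H_p$ be all their factors, where $p=5+s/2$.

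In each $H_i$, set aside an $a$-cycle and a $b$-cycle. By $(iv)$, each of the other $k$ cycles contains an edge $e+g$, where $e\in R_1\cup R_2$ has no end in $V(D)$. For each of these cycles, move one such edge from $H_i$ to $G+g$. The enlarged graph $G+g$ is still suitable, since it is the disjoint union of $D+g$ and a subgraph of the path $P+g$. Each $H_i$ now has at least $2m-3$ edges, and its only cycles are the two set aside.

The graph $K_6$ decomposes into three Hamilton paths, and hence into six paths with at least two edges each. Regard $S$ as a set of vertices of $K_6$, restrict the six paths to $S$, and add one of them to each of $H_1,\ldots,H_6$. To become suitable, each $H_i$ needs at most $2\sigma+3-f$ further edges. This number is positive only if $\sigma=6$ and $f\le14$. In that case it is at most $2$, and $p=6$. Thus all the $H_i$ are now suitable.

We have $m+p$ suitable graphs, and we give each of them $d_i=2$. If $n$ is even, we also have the matching $\dev(R_0)$, with $d_i=1$. It has $m\ge m+\sigma-f/2=N-n/2$ edges. The $d_i$ have sum $2m+10+s+|R_0|=n-1$, so Theorem~\ref{embed} applies. It extends each suitable graph to a $2$-factor of $K_n$ with exactly one more cycle, and that cycle has length $n-a-b=c$. \qed

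\medskip

Our base paths pass twice through Walecki's zigzag $0,1,-1,2,-2,\ldots$. For $s\le r\le h$, put
\[
M_r=[r+1,h]\cup[m-r,m+r]\cup[2m-h,2m-r-1].
\]
Let $P_r=(v_0,v_1,\ldots,v_{2m-1})$, where $v_j=(t_j,\eps_j)$,
\[
t_j=(-1)^{j+1}\lceil j/2\rceil\in\Z_m
\qquad\text{and}\qquad
\eps_j=|M_r\cap[1,j]|\in\Z_2 .
\]
Write $e_j=\{v_{j-1},v_j\}$ for $j\in[1,2m-1]$. Thus $e_j$ is mixed if and only if $j\in M_r$. In particular,
\begin{equation}\label{block}
M_h=[h+1,3h+1],\quad\text{and in $P_h$ we have } \eps_j\equiv j-h\pmod 2\ \text{ for } j\in[h,3h+1].
\end{equation}

\begin{lemma}\label{path}
$P_r$ is a base path with the following properties.\\
$(1)$ For $j\in[0,r]$, the vertex $v_j$ has level $0$ and $v_{2m-1-j}$ has level $1$. For $j\in[1,r]$, the edges $e_j$ and $e_{2m-j}$ are pure with difference $\pm j$.\\
$(2)$ On any interval contained in $M_r$, the difference of $e_j$ is $\eta j$ for a constant $\eta\in\{1,-1\}$.\\
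$(3)$ Both $e_m$ and $e_0=\{v_0,v_{2m-1}\}$ are mixed with difference $0$.
\end{lemma}

\noindent{\it Proof:} The elements $t_0,\ldots,t_{m-1}$ are $0,1,-1,\ldots,h,-h$, and $t_{2m-1-j}=t_j$ in $\Z_m$. The set $M_r$ contains $m$ and is invariant under $j\mapsto2m-j$, so $\eps_{2m-1-j}=\eps_j+1$. Therefore $P_r$ contains every vertex of $W$ once, and $e_{2m-j}$ is obtained from $e_j$ by interchanging the levels. Moreover $t_j-t_{j-1}=(-1)^{j+1}j$. This gives (1) and (3).

For $d\in[1,h]$, exactly one of $d$ and $m-d$ lies in $M_r$. Hence one of the pairs $\{e_d,e_{2m-d}\}$ and $\{e_{m-d},e_{m+d}\}$ consists of pure edges of difference $\pm d$, one in each level. The other consists of mixed edges of differences $d$ and $-d$. Together with $e_m$, these edges represent every orbit once.

Finally, a mixed edge $e_j$ has difference $(-1)^{j+\eps_j}j$, and the parity of $j+\eps_j$ is constant on an interval contained in $M_r$. This gives (2). \qed

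\medskip

Given two disjoint intervals $[\alpha,\alpha+3]$ and $[\beta,\beta+6]$ contained in $M_r$, we always take
\begin{align*}
R_1&=\{e_1,\,e_{2m-1}\}\cup\{e_\alpha,\,e_{\alpha+1},\,e_{\alpha+2},\,e_{\alpha+3}\},\\
R_2&=\{e_2,\,e_{2m-2},\,e_s,\,e_{2m-s}\}\cup\{e_\beta,\,e_{\beta+2},\,e_{\beta+4},\,e_{\beta+6}\}.
\end{align*}
When $s=2$, the set $R_2$ has only two pure edges. Note that $v_\alpha$, $v_{\alpha+1}$ and $v_{\alpha+2}$ become isolated when $R_1$ is deleted.

\begin{lemma}\label{B}
The sets $R_1$ and $R_2$ satisfy condition $(ii)$ of Lemma~\ref{A}. They satisfy condition $(iv)$ if one of the following holds:\\
{\rm(A)} $V(D)\cap W\subseteq\{v_j: s+1\le j\le 2m-2-s\}$;\\
{\rm(B)} $V(D)\cap W\subseteq\{v_j: s\le j\le 2m-1-s\}$, and at most one mixed edge of $R_2$ has an end in $V(D)$.
\end{lemma}

\noindent{\it Proof:} Let $u\in\{1,2\}$. By Lemma~\ref{path}, the mixed differences of $R_u$ are $\delta$, $\delta+u$, $\delta+2u$ and $\delta+3u$ for some $\delta$. Its pure differences in each level are $\pm u$, together with $\pm2u$ if $u=2$ and $s=4$. Since $u$ is a unit of $\Z_m$, the rule
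\[
(ux,0)\mapsto2x,\qquad(ux+\delta,1)\mapsto2x-3\qquad(x\in\Z_m)
\]
defines a bijection from $W$ to $\Z_{2m}$; the same relabelling is used for prime $m$ in \cite{ABHMS}. It takes the four mixed orbits to the edges of differences $\pm1$ and $\pm3$. It takes the pure differences $\pm u$ and $\pm2u$ to $\pm2$ and $\pm4$, respectively. This proves $(ii)$.

Under either hypothesis, $R_1'$ has only mixed edges, so $\dev(R_1')$ is bipartite. Under (A) the same is true of $R_2'$. Under (B) we have $R_2'\subseteq\{e_s,e_{2m-s},e\}$ for one mixed edge $e$. As $s$ is a unit of $\Z_m$, these three orbits form a prism: two $m$-cycles with corresponding vertices joined. An odd cycle in the prism uses an even number of joining edges. It therefore projects to a closed walk of odd length in an $m$-cycle, and such a walk has length at least $m$. \qed

\medskip

Most of the cycles in $D$ are formed as follows. Let $(v_x,\ldots,v_y)$ be a subpath of $P$ with $\eps_x\ne\eps_y$, whose vertices make up whole components of $P-R$. Suppose that exactly $i$ of its edges lie in $R$, and that these are mixed. Subdivide each of these $i$ edges with a new vertex, and join one more new vertex to $v_x$ and $v_y$. We denote the resulting cycle by $C[x,y]$. Then
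\begin{equation}\label{length}
C[x,y]\text{ has length } y-x+2+i\text{ and has $i+1$ new vertices},
\end{equation}
and each new vertex has a neighbor in each level. Different cycles always use different new vertices, all outside $W$.

\section{$\OP(a,b,c)$ for $a+b\le3h-s-2$}

In this section the two shorter tables are placed next to each other on $P_h$.

\begin{lemma}\label{low}
If $n\ge101$ and $a+b\le3h-s-2$, then $\OP(a,b,c)$ has a solution.
\end{lemma}

\noindent{\it Proof:} We apply Lemmas~\ref{A} and~\ref{B} with $r=h$, so the levels are given by \eqref{block}. There are two cases.

\medskip

{\bf Case 1:} $b\le h+2-s$.

Let $P$ be obtained from $P_h$ by deleting $e_m$ and adding $e_0$. By Lemma~\ref{path}(3), $P$ is a base path, and its ends are $v_{m-1}$ and $v_m$. If $n$ is even, take $R_0=\{e_0\}$. Name the lengths $a,b$ as $\lambda,\mu$ in such a way that $\mu$ is even only if both are even. Note that $\lambda,\mu\le h$.

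For the $\lambda$-cycle, put
\[
i=\begin{cases}0&\text{if }\lambda\in\{3,5\},\\ 1&\text{if $\lambda$ is even},\\ 2&\text{if $\lambda\ge7$ is odd},\end{cases}
\qquad\qquad\alpha=m+\lambda-1-2i .
\]
Then $1\le\alpha-m\le h-3$, so $[\alpha,\alpha+3]\subseteq[m+1,3h+1]$. The path $(v_m,\ldots,v_{\alpha-1+i})$ contains $i$ edges of $R$. It alternates between the levels and has $\lambda-1-i$ vertices, which is an even number. By \eqref{length}, $C[m,\alpha-1+i]$ is a $\lambda$-cycle.

For the $\mu$-cycle, suppose first that $\mu\ne4$, and put
\[
j=\begin{cases}0&\text{if }\mu\in\{3,5,7\},\\ 1&\text{if }\mu\in\{6,8,10\},\\ 2&\text{if $\mu\ge9$ is odd},\\ 3&\text{if $\mu\ge12$ is even},\end{cases}
\qquad\qquad\beta=m-\mu-5+3j .
\]
Then $m-(\beta+6)=\mu-1-3j$ lies in $[2,h-6]$, so $[\beta,\beta+6]\subseteq[h+1,m-2]$. The path $(v_{\beta+6-2j},\ldots,v_{m-1})$ contains $j$ edges of $R$. It alternates between the levels and has $\mu-1-j$ vertices, again an even number. So $C[\beta+6-2j,m-1]$ is a $\mu$-cycle. The two cycles have $i+j+2$ new vertices. This is at most $6$, because $j=3$ forces $i=1$.

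If $\mu=4$, then $i=1$ and the isolated vertices $v_{\alpha+1}$ and $v_{\alpha+2}$ are unused. They lie in different levels. Take $\beta=h+1$ and the cycle $(v_{\alpha+1},\infty,v_{\alpha+2},\infty')$, where $\infty$ and $\infty'$ are new vertices.

In both situations condition $(iii)$ holds, and $V(D)\cap W\subseteq\{v_{h+1},\ldots,v_{3h}\}$. So (A) holds too.

\medskip

{\bf Case 2:} $b\ge h+3-s$.

Take $P=P_h$. Put $j=0$ if $a$ is odd and $j=1$ if $a$ is even. Let $i$ be the largest integer in $[0,3-j]$ such that
\begin{equation}\label{choice}
i\equiv b+s+h+1\pmod2\qquad\text{and}\qquad b+s-1-2i\ge h+1 .
\end{equation}
Such an integer exists. Indeed, $i=0$ works if $b+s+h$ is odd. Otherwise $b+s\ge h+4$, and $i=1$ works. Put
\[
\alpha=b+s-1-2i,\qquad\beta=\alpha+a+2-2j .
\]
Then $\alpha\ge h+1$ and $\beta\ge\alpha+4$.

We claim that $\beta\le3h-5$. If $i+j\ge2$, then $\beta\le a+b+s-3\le3h-5$. If $i+j\le1$, then $i+2$ violates the inequality in \eqref{choice}, so $\alpha\le h+4$. In that case $a\le b=\alpha-s+1+2i\le h+5$, and hence $\beta\le2h+11\le3h-5$. Thus $[\alpha,\alpha+3]$ and $[\beta,\beta+6]$ are disjoint intervals in $M_h$. If $n$ is even, take $R_0=\{e_{\beta+3}\}$.

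We have $\eps_s=0$, and $\eps_{\alpha-1+i}=1$ by \eqref{block} and \eqref{choice}. So $C[s,\alpha-1+i]$ is a cycle of length $\alpha-s+1+2i=b$. The path $(v_{\alpha+3-j},\ldots,v_{\beta-1})$ contains $j$ edges of $R$. It alternates between the levels and has $a-1-j$ vertices, an even number. So $C[\alpha+3-j,\beta-1]$ is an $a$-cycle.

Since $i+j\le3$, the two cycles are disjoint and have at most five new vertices. Hence $(iii)$ holds. Also $V(D)\cap W\subseteq\{v_s,\ldots,v_{\beta-1}\}$. So $e_\beta$ is the only mixed edge of $R_2$ with an end in $V(D)$, and (B) holds. \qed

\section{$\OP(a,b,c)$ for $a+b\ge3h-s-1$}

In this section the two shorter tables are placed at opposite ends of the path.

\begin{lemma}\label{high}
If $n\ge101$ and $a+b\ge3h-s-1$, then $\OP(a,b,c)$ has a solution.
\end{lemma}

\noindent{\it Proof:} We apply Lemmas~\ref{A} and~\ref{B} with $P=P_r$, where $r$ is chosen below. From $n\ge a+2b$, $n=4h+2+f$ and $h\ge21$, we obtain
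\begin{equation}\label{ab}
a\ge2(a+b)-n\ge2h-2s-4-f\ge14,\qquad b\le m+\frac{f-a}{2}\le m+1 .
\end{equation}
In both of the following cases we put $\alpha=a+s-1-2i$.

\medskip

{\bf Case 1:} $a\ge h+3-s$.

Take $r=h$, and let $i\in\{0,1\}$ satisfy $i\equiv a+s+h+1\pmod2$. As for \eqref{choice}, we have $\alpha\ge h+1$. Since $b\ge(3h-s-1)/2\ge h+4-s$, we also have $b+r\ge m+3-s$.

\medskip

{\bf Case 2:} $a\le h+2-s$.

Take $i=2$ and $r=\alpha-2=a+s-7$. Then $\alpha+3\le h$, so $[\alpha-1,\alpha+3]\subseteq[r+1,h]$. Moreover $b+r=a+b+s-7\ge3h-8\ge m+3-s$.

\medskip

The rest of the proof is common to both cases. By \eqref{ab}, we have $s+7\le r\le h$. Put $x=2m-b-s+1$. Then
\begin{align*}
x+2&\le m+r &&\text{because } b+r\ge m+3-s,\\
x-6&\ge m-r &&\text{because } b\le m+1\text{ and } r\ge s+7,\\
x-6&\ge\alpha+4 &&\text{because } \alpha\le a+s-1\text{ and } 2m-a-b\ge18\ge2s+8 .
\end{align*}
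It follows that $[\alpha,\alpha+3]$ and $[x-6,x+2]$ are disjoint intervals in $M_r$. Take $\beta=x-6$ if $\eps_x=0$, and $\beta=x-4$ if $\eps_x=1$. If $n$ is even, take $R_0=\{e_{\beta+3}\}$.

We have $\eps_s=0$ and $\eps_{\alpha-1+i}=1$. In Case 1 the second equality follows from \eqref{block}. In Case 2 it holds because $M_r\cap[1,\alpha+1]=\{\alpha-1,\alpha,\alpha+1\}$. Hence $C[s,\alpha-1+i]$ is a cycle of length $\alpha-s+1+2i=a$. The next vertex $w=v_{\alpha+i}$ has level $0$, is isolated in $P-R$, and is not on this cycle.

The path $Q=(v_{\beta+6},\ldots,v_{2m-1-s})$ is a component of $P-R$, and its last vertex has level $1$. If $\eps_x=0$, then $Q$ starts at $v_x$ and has $b-1$ vertices. So $C[x,2m-1-s]$ is a $b$-cycle. If $\eps_x=1$, then $Q$ starts at $v_{x+2}$, which also has level $1$, and it has $b-3$ vertices. In this case we take the $b$-cycle $(Q,\infty,w,\infty')$ with two new vertices $\infty$ and $\infty'$. Each of them has a neighbor in each level.

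The two cycles are disjoint and have at most $i+3\le5$ new vertices, so $(iii)$ holds. All their vertices in $W$ lie in $\{v_s,\ldots,v_{\alpha+2}\}\cup V(Q)$. Since $\beta\ge\alpha+4$, the only mixed edge of $R_2$ with an end in $V(D)$ is $e_{\beta+6}$. Thus (B) holds. \qed

\medskip

\noindent{\bf Example.} For $\OP(33,34,34)$ we have $f=15$, $m=43$, $h=21$ and $s=4$. Case 1 gives $i=1$, $\alpha=34$, $x=49$ and $\beta=43$. The deleted edges are the $e_j$ with
\[
j\in\{1,85,34,35,36,37\}\cup\{2,84,4,82,43,45,47,49\}.
\]
The cycles $C[4,34]$ and $C[49,81]$ have lengths $33$ and $34$, and they use three new vertices. The other $22$ vertices of $W$ lie on $12$ paths, which the remaining $12$ new vertices join into the third table. The translates give $43$ factors and the two circulants give $3+4$ more, making the required $50$.

\section{Concluding remarks}

Theorem~\ref{main} follows from Theorem~\ref{small} when $n\le100$, and from Lemmas~\ref{low} and~\ref{high} when $n\ge101$. Theorem~\ref{small} relies on published computer searches, while the arguments given here use none. Together with Theorem~\ref{known}, we obtain the following.

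\begin{theorem}
An instance of the Oberwolfach problem with at most three tables has a solution if and only if it is not one of $\OP(3,3)$, $\OP(4,5)$ and $\OP(3,3,5)$.
\end{theorem}

Each circulant in our construction supplies one freely chosen cut of the base path, namely $\alpha$ or $\beta$, and each cut fixes the length of one table. A fourth table would call for a third circulant, and so for at least $19$ vertices outside $W$. When $n$ is just above $100$ and the four tables have nearly equal lengths, the longest table then has too little room for the argument above. We leave the four-table problem open.

\end{document}
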